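\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\title{A shorter hunt for frumious snarks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A snark is frumious if it stays Class II however many copies of any one of its perfect matchings are added to it. M\'a\v{c}ajov\'a, Mazzuoccolo, Mkrtchyan and Zerafa proved that all treelike snarks, built from arbitrary frumious 4--poles, are frumious. We give a short self-contained proof, which looks at one edge-cut and then counts one set of edges in two ways. The same argument shows that Halin snarks cannot be covered with four perfect matchings, a theorem of M\'a\v{c}ajov\'a and \v{S}koviera.
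\end{abstract}

\section{Motivation}

A \emph{snark} is a 2--edge-connected cubic graph with no 3--edge-colouring. One way to measure how badly a snark $G$ fails to be colourable is to try to repair it with a perfect matching $M$. Write $G+tM$ for the graph in which each edge of $M$ is replaced by $t+1$ parallel edges. This graph is $(t+3)$--regular. It is \emph{Class I} if it has a proper $(t+3)$--edge-colouring, and \emph{Class II} if it has none. M\'a\v{c}ajov\'a, Mazzuoccolo, Mkrtchyan and Zerafa \cite{MMMZ} gave a name to the snarks which cannot be repaired in this way.

\begin{definition}
A snark $G$ is \emph{frumious} if $G+tM$ is Class II for every perfect matching $M$ of $G$ and every integer $t\geq 0$.
\end{definition}

Such a snark cannot be covered with four perfect matchings, and all its cycle covers are longer than the trivial lower bound $\frac43|E(G)|$. The Petersen graph is the first example. The main result of \cite[Section 5.1]{MMMZ} supplies infinitely many others: \emph{every treelike snark is frumious}.

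The treelike snarks whose underlying tree is $K_{1,3}$ are the windmills of Esperet and Mazzuoccolo \cite{EM}, who settled this case in the language of cycle covers. Abreu, Kaiser, Labbate and Mazzuoccolo \cite{AKLM} allowed arbitrary cubic trees, with building blocks taken from the Petersen graph, and showed with the help of a computer that four perfect matchings never cover the resulting graph. M\'a\v{c}ajov\'a and \v{S}koviera \cite{MS1} obtained that conclusion without a computer for the larger family of Halin snarks, through a theory of tetrahedral flows and their transition relations. These last two results concern $t\leq 1$ only. The only proof we know for all trees and all $t$ is the one in \cite{MMMZ}. It is an induction on the tree which takes its base case from \cite{EM}, and it goes through seven claims and four cases, two of which need Kempe chains.

In this note we prove the full statement (Theorem \ref{thm:main}) without induction or recolouring, and without relying on any of the above results. Several of the ideas are borrowed. Labelling an edge by the set of cycles which cover it, and extending the labels from a 4--pole to the snark it came from, are devices of \cite[Section 4]{EM}. For four colours, our labellings are the tetrahedral flows of \cite{MS1}, and Lemma \ref{lem:pole} can be read off from the transitions through a \emph{decollineator} determined there. Counting \emph{heavy} dangling edges in two ways is the method used by M\'a\v{c}ajov\'a and \v{S}koviera \cite{MS2} for a different family, the heavy superpositions, whose 4--poles are specially built to have two heavy dangling edges under every tetrahedral flow.

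An arbitrary frumious 4--pole need not have this last property. Our observation is that it can lose it only when the total flow through it is zero, and that in a treelike snark a single edge-cut rules this out.

\section{Notation and definitions}

Graphs are finite and loopless, and parallel edges are allowed. For a set $U$ of vertices, $\partial U$ is the set of edges with exactly one end in $U$. The sum $X+Y$ of two sets of colours is their symmetric difference.

A \emph{4--pole} $A$ is a graph with four additional \emph{dangling edges}, each having only one end, in which every vertex meets three edges altogether. The dangling edges are divided into a \emph{left side} $l_1,l_2$ and a \emph{right side} $r_1,r_2$. The \emph{closure} of $A$ is the cubic graph formed by adding two adjacent vertices $u$ and $v$, and attaching the left side to $u$ and the right side to $v$. We call $A$ \emph{frumious} if its closure is a frumious snark.

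Let $T$ be a plane tree with $n\geq 3$ leaves, all of whose other vertices have degree 3. Let $K$ be a circuit through the leaves in their cyclic order around $T$, so that $T\cup K$ is a cubic \emph{Halin graph}. Only two properties of this graph are needed.

\begin{itemize}
\item[\textbf{H.1}] For each edge $e$ of $T$, exactly two edges of $K$ join the two components of $T-e$. Indeed, by planarity, the leaves of $T$ in either component are consecutive on $K$.
\item[\textbf{H.2}] Some two leaves have a common neighbour in $T$, since $T$ has only $n-2$ vertices of degree 3.
\end{itemize}

\begin{definition}[\cite{MMMZ}]\label{def:treelike}
A \emph{treelike snark} is a graph constructed from $T$ as follows. Give each leaf $x$ two new neighbours $x_1$ and $x_2$. Then, for each edge $xy$ of $K$, with $y$ following $x$ clockwise, take a frumious 4--pole and attach its dangling edges $l_1,l_2,r_1,r_2$ to $x_1,x_2,y_1,y_2$, respectively. This 4--pole is said to \emph{replace} $xy$. The $n$ 4--poles are disjoint and need not be isomorphic.
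\end{definition}

Such a graph is cubic and connected, and for completeness we check that it has no bridge. A path through a 4--pole between two of its dangling edges extends to a circuit by means of $T$ and the edges $xx_i$. Since the closures are bridgeless, each edge of a 4--pole, dangling or not, lies on such a path or on a circuit inside the 4--pole. This accounts for the edges of the 4--poles and for the edges $xx_i$. Moreover, each 4--pole is crossed by a path from left to right, which by H.1 accounts for the edges of $T$.

\section{A relation between colourings and labellings}

The $t+1$ copies of an edge of $M$ are most easily described by the two colours which they miss. This suggests the following definition.

\begin{definition}
Let $k\geq 3$. A \emph{$k$--labelling} of a cubic graph or of a 4--pole assigns a set $\varphi(e)\subseteq\{1,\ldots,k\}$ to each edge $e$, so that the three labels at each vertex are
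\[
\{a\},\quad \{b\},\quad \{a,b\}
\]
for some distinct $a$ and $b$, which may depend on the vertex. An edge is \emph{light} if its label has one element, and \emph{heavy} if it has two.
\end{definition}

Thus every vertex meets exactly one heavy edge.

\begin{lemma}\label{lem:label}
A cubic graph $G$ has a $k$--labelling if and only if $G+(k-3)M$ is Class I for some perfect matching $M$. In particular, a snark is frumious if and only if it has no $k$--labelling for any $k\geq 3$.
\end{lemma}

\begin{proof}
Given a proper $k$--edge-colouring of $G+(k-3)M$, label each edge outside $M$ by its colour, and each edge of $M$ by the two colours missing from its $k-2$ copies. If the two edges outside $M$ at a vertex have colours $a$ and $b$, then the third edge is labelled $\{a,b\}$, as required.

Conversely, the heavy edges of a $k$--labelling $\varphi$ form a perfect matching $M$. Give each light edge the colour in its label, and give the $k-2$ copies of each heavy edge $e$ the $k-2$ colours outside $\varphi(e)$. Then every colour appears once at every vertex.
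\end{proof}

The three labels at a vertex sum to $\emptyset$. When these equations are added over a set $U$ of vertices, the edges with both ends in $U$ cancel, and so
\begin{equation}\label{eq:cut}
\sum_{e\in\partial U}\varphi(e)=\emptyset .
\end{equation}
In particular, the two sides of a labelled 4--pole $A$ have the same sum,
\[
\sigma(A)=\varphi(l_1)+\varphi(l_2)=\varphi(r_1)+\varphi(r_2),
\]
which we regard as the total flow through $A$.

\begin{lemma}\label{lem:pole}
Let $\varphi$ be a $k$--labelling of a 4--pole $A$ whose closure has no $k$--labelling. If $\sigma(A)\neq\emptyset$, then $|\sigma(A)|\geq 2$ and at least two dangling edges of $A$ are heavy.
\end{lemma}

\begin{proof}
As $\sigma(A)\neq\emptyset$, the two labels on either side are different. Hence each side has one of the following forms, where $a,b,c$ are distinct.
\begin{center}
\begin{tabular}{c l c}
\toprule
Form & Labels on the side & $|\sigma(A)|$\\
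\midrule
(i) & two of the sets $\{a\},\{b\},\{a,b\}$ & $1$ or $2$\\
(ii) & $\{a\}$ and $\{b,c\}$ & $3$\\
(iii) & two different sets of size two & $2$ or $4$\\
\bottomrule
\end{tabular}
\end{center}
If both sides had form (i), then giving the new edge $uv$ the label $\sigma(A)$ would produce a $k$--labelling of the closure. So some side has form (ii) or (iii), and $|\sigma(A)|\geq 2$. A side of form (iii) consists of two heavy edges. If a side has form (ii), then so does the other, because $|\sigma(A)|=3$, and each of them contains a heavy edge.
\end{proof}

\section{Treelike snarks}

\begin{theorem}[\cite{MMMZ}]\label{thm:main}
All treelike snarks are frumious.
\end{theorem}

\begin{proof}
Let $G$ be as in Definition \ref{def:treelike}, and suppose that it is not frumious. By Lemma \ref{lem:label}, $G$ has a $k$--labelling $\varphi$ for some $k$, while the closures of its $n$ 4--poles have none. Hence Lemma \ref{lem:pole} applies to each of these 4--poles.

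\medskip
\noindent\textbf{Claim:} Each of the $n$ 4--poles $A$ satisfies $\sigma(A)\neq\emptyset$.

\smallskip
\noindent\emph{Proof of Claim.} Let $A$ replace the edge $xy$ of $K$. The path from $x$ to $y$ in $T$ contains two adjacent edges, so it contains a light edge $e$. By H.1, exactly one edge of $K$ other than $xy$ joins the two components of $T-e$. Let $B$ be the 4--pole replacing that edge.

Choose a component of $T-e$. Let $U$ consist of its vertices, the vertices $z_1,z_2$ for each leaf $z$ of $T$ in it, and the vertices of the 4--poles which replace edges of $K$ with both ends in it. Then $\partial U$ consists of $e$, one side of $A$ and one side of $B$, and \eqref{eq:cut} gives
\[
\sigma(A)+\sigma(B)=\varphi(e).
\]
If $\sigma(A)$ were empty, then $|\sigma(B)|=|\varphi(e)|=1$, contrary to Lemma \ref{lem:pole}. This proves the claim.

\medskip
By the claim and Lemma \ref{lem:pole}, at least $2n$ of the $4n$ dangling edges of the 4--poles are heavy. Each of these edges is attached to one of the $2n$ vertices $x_i$, where $x$ is a leaf of $T$ and $i\in\{1,2\}$, and no two heavy edges share a vertex. Therefore the heavy edge at every $x_i$ leads into a 4--pole, and all the edges $xx_i$ are light. It follows that the heavy edge at every leaf $x$ is its edge in $T$. By H.2, two of these heavy edges are adjacent, a contradiction.
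\end{proof}

The consequence for cycle covers drawn in \cite{MMMZ} also follows directly. Here a \emph{cycle} is a subgraph with all degrees even, and $scc(G)$ is the least total number of edges in a family of cycles covering $E(G)$.

\begin{corollary}
If $G$ is a treelike snark, then $scc(G)>\frac43|E(G)|$.
\end{corollary}

\begin{proof}
Let the cycles $C_1,\ldots,C_k$ cover $E(G)$. By adding empty cycles we may assume that $k\geq 3$. At least two of the cycles pass through each vertex, so their total length is at least $2|V(G)|=\frac43|E(G)|$. In the case of equality, exactly two pass through each vertex, and together they cover its three edges. Then $\varphi(e)=\{i: e\in E(C_i)\}$ is a $k$--labelling, contrary to Theorem \ref{thm:main} and Lemma \ref{lem:label}.
\end{proof}

\section{Final remarks and related problems}

The proof of Theorem \ref{thm:main} keeps $k$ fixed throughout, and it uses very little about the paths $x_1xx_2$. Following \cite{MS1}, we may replace each such path by a block $D_x$, obtained from a simple bipartite cubic graph by deleting the vertices of a path $pqr$ and keeping the five resulting dangling edges. The dangling edge formerly at $q$ becomes the edge of $T$ at $x$. The pair formerly at $p$ is joined to the right side of the preceding 4--pole, and the pair formerly at $r$ to the left side of the next one. Starting from $K_{3,3}$ gives back the path $x_1xx_2$.

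\begin{proposition}\label{prop:halin}
Fix $k\geq 3$. Let $G$ be constructed as in Definition \ref{def:treelike}, but with arbitrary blocks $D_x$ and with arbitrary 4--poles whose closures have no $k$--labelling. Then $G$ has no $k$--labelling.
\end{proposition}

\begin{proof}
Suppose that $G$ has one. The claim holds as before, with $V(D_z)$ in place of $\{z,z_1,z_2\}$, so at least $2n$ dangling edges of the 4--poles are heavy.

One part of the bipartition of $D_x$ has one more vertex than the other. The four edges from the 4--poles end in the larger part, and the edge of $T$ ends in the smaller one. Since every vertex meets exactly one heavy edge, two of those four edges are heavy if the edge of $T$ is heavy, and only one is heavy otherwise. By H.2, the latter happens for some $x$. Hence at most $2n-1$ dangling edges of the 4--poles are heavy, a contradiction.
\end{proof}

If four perfect matchings cover a cubic graph $G$, then the edges covered twice form a perfect matching $M$, and $G+M$ is Class I. Conversely, the four colour classes of a 4--edge-colouring of $G+M$ give such a cover. By Lemma \ref{lem:label}, the case $k=4$ of Proposition \ref{prop:halin} is therefore the theorem of \cite{MS1} that Halin snarks cannot be covered with four perfect matchings, which includes the corresponding theorem of \cite{AKLM}.

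Finally, it is conjectured in \cite{MMMZ} that the frumious snarks are precisely the snarks which cannot be covered with four perfect matchings. Our argument treats all values of $k$ alike but does not compare them, so it does not settle this conjecture. In the present language, the question reads as follows.

\begin{problem}[\cite{MMMZ}]
Does every snark which has a $k$--labelling for some $k$ have a 4--labelling?
\end{problem}

\end{document}
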